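\documentclass[11pt]{amsart}
\usepackage[margin=25mm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}{Example}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Id}{Id}
\newcommand{\K}[1]{\mathcal{K}^{\langle #1\rangle}}
\newcommand{\hK}{\widehat{\mathcal{K}}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\begin{document}

\title[Reflected Brownian motion without good labelling]{Reflected Brownian motion on simple nested fractals without good labelling}
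\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the Brownian motion on every unbounded simple nested fractal in $\R^d$ can be folded onto a complex of any size. So far this was known for planar fractals with the good labelling property, which excludes the Lindstr{\o}m snowflake. Our folding is a deterministic, non-anticipating map on paths, consistent between levels, and it agrees with the known projection when a good labelling exists. The folded process is the Neumann diffusion on the complex. It is Feller and strong Feller, and its continuous symmetric densities are given by a sum over images. A finite cyclic group, trivial exactly under good labelling, determines which functions of the folded position can be read from the current position of the free process. Dividing the complex by this group gives a pointwise Markov projection on every fractal.

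\bigskip
\noindent
2020 {\it MS Classification}: Primary: 60J60, 28A80; Secondary: 60J35, 60K37.
\end{abstract}

\maketitle

\section{Introduction}

Brownian motion was constructed on the Sierpi\'nski gasket by Barlow and Perkins \cite{BP}, among others, and on nested fractals by Lindstr{\o}m \cite{Lin}. Its Dirichlet form was described by Kusuoka \cite{Kus} and Fukushima \cite{Fuk}, and its densities were estimated by Kumagai \cite{Kum}; see also \cite{Bar,Kig}. This theory provides a free process on the unbounded fractal $\K\infty$ and a conservative process on each bounded complex $\K M$. In the study of random media one needs more than the existence of both. The bounded process should be an \emph{image} of the free one, as the Brownian motion on a torus is an image of that in $\R^d$, so that functionals of the two can be compared path by path.

For the gasket such an image was found by Pietruska-Pa{\l}uba \cite{PP1}. Kaleta, Olszewski and Pietruska-Pa{\l}uba \cite{KOP} extended it to planar simple nested fractals with the \emph{good labelling property} (GLP). This property allows one to rotate all complexes of a given size onto $\K M$ so that the rotations agree at common vertices. The main result of \cite{KOP} (Theorems 4.1 and 4.2 there) says that the resulting projection sends the free Brownian motion to a Feller and strong Feller process with continuous symmetric densities. The GLP is a real restriction. The Lindstr{\o}m snowflake does not have it, and Nieradko and Olszewski \cite{NO} found fractals without it for every number of vertices that is neither a prime nor a power of two. It is assumed in the density estimates of \cite{O,Bal} and in the work on the density of states \cite{BKOP1,BKOP2}, the last of which appeared in 2026.

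In this paper we remove both the GLP and planarity. Instead of labelling the vertices in advance, we let the path carry the labels: on leaving a vertex, it labels the complex it enters so as to match the current label of that vertex. This requires a symmetry that permutes the vertices of a complex cyclically, and we prove that one exists in every dimension (Proposition \ref{pro:cyclic}). We obtain a map $\Pi_M$ from paths in $\K\infty$ to paths in $\K M$ (Proposition \ref{pro:fold}). A path that runs around a loop may come back with its labels shifted. The possible shifts form a cyclic group $H$, which can be computed from the first step of the construction of the fractal and is trivial exactly under the GLP (Proposition \ref{pro:hol}). It refines the cycle criteria for the GLP in \cite{KOP,NO}. For the snowflake it has two elements.

Our main result, Theorem \ref{thm:main1}, states that on every simple nested fractal $\Pi_M$ sends the free Brownian motion to a Markov process on $\K M$ with all the regularity properties obtained in \cite{KOP}. We identify it as the Neumann diffusion on $\K M$. That diffusion is classical; the new point is that it is a function of the free path. Theorem \ref{thm:main2} gives a pointwise version, again on every fractal, with values in the quotient of $\K M$ by $H$. Under the GLP both theorems reduce to the result of \cite{KOP}. Theorem \ref{thm:main3} shows that the quotient is optimal: no finer information about the folded position is determined by the current position of the free process. To illustrate the use of the projection, we find the order of the logarithm of the annealed total mass in a parabolic Anderson model, for every subordinate Brownian motion on every simple nested fractal (Theorem \ref{thm:pam}).

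The proof does not follow the hitting time analysis of \cite{KOP}, and it uses no heat kernel estimates. We build a finite cover of $\K\infty$ that does fold onto $\K M$, and we compare resolvent kernels on the three spaces. The cover is the fractal analogue of the derived graph of a voltage assignment \cite{GT}, and the multiplicities in our sums are those of harmonic morphisms of graphs \cite{BN}. Spaces glued from copies of a fractal were introduced by Strichartz \cite{Str}, and covering maps of gaskets were studied in \cite{RS}.

Section \ref{sec:usnf} contains the definitions and the cyclic symmetry. The cover, the folding of paths and the group $H$ are treated in Section \ref{sec:cover}, which involves no probability. In Section \ref{sec:reflected} we state the three main theorems, prove them after two lemmas, and give the application. Routine facts about the Dirichlet forms are verified in Appendix \ref{sec:app}.

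\section{Unbounded simple nested fractals}\label{sec:usnf}

Let $L>1$ and let $\Psi_i(x)=x/L+\nu_i$, $i=1,\dots,N$, be similitudes of $\R^d$, with $\nu_1=0$. Let $\K0$ be the nonempty compact set with $\K0=\bigcup_i\Psi_i(\K0)$. A fixed point $x$ of one of these maps is \emph{essential} if $\Psi_i(x)=\Psi_j(y)$ for some $i\ne j$ and some fixed point $y$. We write $V_0$ for the set of essential fixed points and $k=\#V_0$.

\begin{definition}[\textbf{Simple nested fractal}]
We call $\K0$ a \emph{simple nested fractal} if $k\ge2$ and:
\begin{enumerate}
\item there is a nonempty open set $U$ such that the sets $\Psi_i(U)$ are disjoint and contained in $U$;
\item $\Psi_i(\K0)\cap\Psi_j(\K0)=\Psi_i(V_0)\cap\Psi_j(V_0)$ for $i\neq j$;
\item for distinct $x,y\in V_0$, the reflection $S_{x,y}$ in the hyperplane bisecting $[x,y]$ preserves $V_0$ and permutes the sets $\Psi_i(V_0)$;
\item the graph on $\{1,\dots,N\}$ in which $i\sim j$ when $\Psi_i(V_0)\cap\Psi_j(V_0)\ne\emptyset$ is connected.
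\end{enumerate}
\end{definition}

For $d=2$ these are the fractals of \cite{KOP}; see Propositions 2.1 and 2.2 there. For $M\in\Z$ put $\K M=L^M\K0$. The union $\K\infty=\bigcup_{M\ge0}\K M$ is an \emph{unbounded simple nested fractal} (USNF). Let $\mu$ be the Hausdorff measure on it in dimension $d_f=\log N/\log L$, normalized by $\mu(\K0)=1$.

\begin{definition}[\textbf{Complexes and vertices}]
An \emph{$M$-complex} is a set $\Delta=\K M+\nu_\Delta$, where $\nu_\Delta=\sum_{j=M+1}^JL^j\nu_{i_j}$ for some $J>M$. Its set of \emph{vertices} is $V(\Delta)=L^MV_0+\nu_\Delta$. The family of all $M$-complexes is denoted by $\cT_M$, and the set of all their vertices by $\cV_M$.
\end{definition}

We use the following standard consequences of the axioms \cite{Lin,Bar,Kig}. Complexes are path connected. Two distinct $M$-complexes meet only at common vertices, and a bounded set meets finitely many of them. For $M<M'$, each $M'$-complex is a union of $N^{M'-M}$ $M$-complexes, and $\cV_{M'}\subset\cV_M$. Since all $M$-complexes are translates of each other, at most $k$ of them share a point.

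Let $G$ be the group generated by the reflections $S_{x,y}$. In the plane, for $k\ge3$, $V_0$ is the vertex set of a regular polygon \cite[Proposition 2.1]{KOP}, and the map $R$ below can be taken to be the rotation by $2\pi/k$. In general we use a Coxeter element of $G$.

\begin{proposition}\label{pro:cyclic}
Every element of $G$ preserves $\K0$ and permutes the maps $\Psi_i$ by conjugation. There exists $R\in G$ of order $k$ that acts on $V_0$ as a single cycle.
\end{proposition}

\begin{proof}
Let $S=S_{x,y}$. The map $S\Psi_iS^{-1}$ is a homothety with ratio $1/L$ taking $V_0$ onto some $\Psi_j(V_0)$, so it equals $\Psi_j$. This gives the first assertion.

For the second, move the origin to the barycenter of $V_0$. Then $G$ is linear and fixes the orthogonal complement of $V_0$ pointwise. So $G$ acts faithfully on $V_0$ and is a finite reflection group. The action is clearly transitive. Take as roots the unit normals $\alpha$ of the reflections $s_\alpha\in G$. Choose a vector $e$ orthogonal to no root, call $\alpha$ positive if $\langle\alpha,e\rangle>0$, and list $V_0$ as $x_1,\dots,x_k$ with $\langle x_j,e\rangle$ strictly decreasing. Put
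\[
n(x)=\#\{\alpha\text{ positive}:\ \langle\alpha,x\rangle<0\}.
\]
For positive $\alpha$, the point $s_\alpha x_j=x_j-2\langle\alpha,x_j\rangle\alpha$ precedes $x_j$ in the list if and only if $\langle\alpha,x_j\rangle<0$. Exactly one reflection in $G$ exchanges two given points of $V_0$. Hence $n(x_j)=j-1$.

The simple reflections generate $G$, and a simple reflection $s_\beta$ permutes the positive roots other than $\beta$ \cite[Proposition 1.4, Theorem 1.5]{Hum}. Thus $|n(s_\beta x)-n(x)|\le1$, so $s_\beta$ acts on $V_0$ as a product of disjoint transpositions of the form $(x_j\ x_{j+1})$. Each of these $k-1$ transpositions occurs in some simple reflection, since otherwise $\{x_1,\dots,x_j\}$ would be $G$-invariant. It occurs in only one, namely $S_{x_j,x_{j+1}}$.

Let $R$ be the product of all simple reflections, in any order. On $V_0$ it is a product of the $k-1$ transpositions, each used once. These are the edges of a tree, so each successive factor merges two cycles. Therefore $R$ is a $k$-cycle on $V_0$, and $R^k=\Id$ by faithfulness.
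\end{proof}

Fix such an $R$ and write $V_0=\{v_a:a\in\Z_k\}$, where $\Z_k=\Z/k\Z$ and $Rv_a=v_{a+1}$. Put $R_M(x)=L^MR(L^{-M}x)$. For $\Delta\in\cT_M$, the vertex $L^Mv_a+\nu_\Delta$ is given the \emph{index} $\ind_\Delta=a$. The $k$ isometries
\[
\chi_{\Delta,j}:\Delta\to\K M,\qquad \chi_{\Delta,j}(x)=R_M^j(x-\nu_\Delta),\qquad j\in\Z_k,
\]
are called the \emph{charts} of $\Delta$. A chart sends the vertex of index $a$ to $L^Mv_{a+j}$. In particular, \emph{exactly one chart of $\Delta$ sends a given vertex of $\Delta$ to a given vertex of $\K M$}.

Let $M<M'$ and $\cT_M\ni\Delta\subset\Delta'\in\cT_{M'}$. Since $R^j\Psi_{i_1}\cdots\Psi_{i_m}=\Psi_{i_1'}\cdots\Psi_{i_m'}R^j$ for suitable $i'_1,\dots,i'_m$, the chart $\chi_{\Delta',j}$ maps $\Delta$ onto an $M$-complex $\Delta''$, and
\begin{equation}\label{eq:charts}
\chi_{\Delta'',i}\circ\chi_{\Delta',j}=\chi_{\Delta,i+j}\quad\text{on }\Delta,\qquad i\in\Z_k.
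\end{equation}

\section{Labelled covers and projections}\label{sec:cover}

\subsection{The labelled cover}

By an \emph{$M$-fractafold} we mean a space obtained from at most countably many copies of $\K M$, called \emph{cells}, by identifying vertices of different cells. We require that the vertices of each cell remain distinct and that at most $k$ cells meet at a point. The number of cells containing $x$ is denoted by $\rank(x)$; it equals $1$ if $x$ is not a vertex. The measure that agrees with $\mu$ on each cell is again denoted by $\mu$. Both $\K M$ and $\K\infty$ are $M$-fractafolds. Our third example uses all the charts at once.

\begin{definition}[\textbf{Labelled cover}]
The $M$-fractafold $\hK_M$ has cells $\Delta\times\{j\}$, where $\Delta\in\cT_M$ and $j\in\Z_k$. For $v\in V(\Delta)\cap V(\Delta')$, the copies of $v$ in $\Delta\times\{j\}$ and $\Delta'\times\{j'\}$ are identified if and only if $\chi_{\Delta,j}(v)=\chi_{\Delta',j'}(v)$. On the cell $\Delta\times\{j\}$ we set
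\[
p(x,j)=x\in\K\infty,\qquad q(x,j)=\chi_{\Delta,j}(x)\in\K M,\qquad \theta(x,j)=(x,j+1)\in\Delta\times\{j+1\}.
\]
For $x\in\K M$ we write $\iota(x)$ for its copy in the cell $\K M\times\{0\}$.
\end{definition}

The maps $p,q,\theta$ respect the identifications and are continuous. They satisfy
\[
p\circ\theta=p,\qquad q\circ\theta=R_M\circ q,\qquad p\circ\iota=q\circ\iota=\Id .
\]
A vertex of $\hK_M$ is a vertex $v\in\cV_M$ together with a label $a\in\Z_k$, which records its image $L^Mv_a$ under $q$. We denote it by $v^a$. For every $\Delta\ni v$,
\begin{equation}\label{eq:one}
v^a\text{ belongs to exactly one of the cells }\Delta\times\{j\},\ j\in\Z_k .
\end{equation}
The open sets $O_v=\{v\}\cup\bigcup_{\Delta\ni v}(\Delta\setminus V(\Delta))$ cover $\K\infty$. By \eqref{eq:one}, $p^{-1}(O_v)$ is a disjoint union of $k$ open copies of $O_v$, one around each $v^a$. So $p$ is a $k$-sheeted covering map, and the powers of $\theta$ act simply transitively on its fibers.

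\subsection{Folding of paths}

All paths below are continuous and defined on $[0,\infty)$.

\begin{definition}[\textbf{Folding}]\label{def:fold}
Let $\omega$ be a path in $\K\infty$ with $\omega(0)\in\K M$, and let $\sigma=\inf\{t\ge0:\omega(t)\in\cV_M\}$. A path $\eta$ in $\K M$ is an \emph{$M$-folding} of $\omega$ if:
\begin{itemize}
\item[(a)] $\eta(t)=\omega(t)$ for $t\le\sigma$;
\item[(b)] $\eta(t)\in V(\K M)$ whenever $\omega(t)\in\cV_M$;
\item[(c)] on each time interval on which $\omega$ avoids $\cV_M$, and so stays in a single $M$-complex $\Delta$, we have $\eta=\chi_{\Delta,j}\circ\omega$ for some $j$.
\end{itemize}
\end{definition}

\begin{proposition}\label{pro:fold}
Every path $\omega$ starting in $\K M$ has a unique $M$-folding $\Pi_M\omega$. It equals $q\circ\widehat\omega$, where $\widehat\omega$ is the lift of $\omega$ to $\hK_M$ starting at $\iota(\omega(0))$. Its restriction to $[0,t]$ is a continuous function of $\omega|_{[0,t]}$. Moreover,
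\begin{equation}\label{eq:consistent}
\Pi_M(\Pi_{M'}\omega)=\Pi_M\omega,\qquad M<M'.
\end{equation}
\end{proposition}

\begin{proof}
Lifts through a covering map exist and are unique, and $\widehat\omega|_{[0,t]}$ depends continuously on $\omega|_{[0,t]}$. Up to time $\sigma$ the lift equals $\iota\circ\omega$, and it cannot change cells while $\omega$ avoids $\cV_M$. Hence $q\circ\widehat\omega$ is a folding.

Let $\eta,\eta'$ be two foldings. Suppose that $\omega(s)\in\cV_M$, that $\eta(s)=\eta'(s)$, and that $\omega$ avoids $\cV_M$ on $(s,t]$. The two charts in (c) then agree at the vertex $\omega(s)$, by continuity. So they are equal, and $\eta=\eta'$ on $[s,t]$.

Now assume that $t_0=\inf\{t:\eta(t)\ne\eta'(t)\}$ is finite. Then $t_0\ge\sigma$ and $\eta=\eta'$ on $[0,t_0]$. If $\omega(t_0)\notin\cV_M$, apply the previous paragraph with $s$ the last visit to $\cV_M$ before $t_0$. It shows that $\eta=\eta'$ beyond $t_0$, a contradiction. If $\omega(t_0)\in\cV_M$, choose $\varepsilon>0$ such that $\eta$ and $\eta'$ meet no vertex other than $\eta(t_0)$ during $[t_0,t_0+\varepsilon]$. By (b) they agree at all times in this interval at which $\omega\in\cV_M$. By the previous paragraph they agree on the whole interval, again a contradiction.

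For \eqref{eq:consistent}, put $\omega'=\Pi_{M'}\omega$ and $\eta=\Pi_M\omega'$. It suffices to check that $\eta$ is an $M$-folding of $\omega$. Since $\cV_{M'}\subset\cV_M$, we have $\omega'=\omega$ up to time $\sigma$, which gives (a). Each $\omega'(t)$ is the image of $\omega(t)$ under a chart of an $M'$-complex, so $\omega'(t)\in\cV_M$ exactly when $\omega(t)\in\cV_M$, by \eqref{eq:charts}. This gives (b). On an interval on which $\omega$ avoids $\cV_M$, we have $\omega'=\chi_{\Delta',j}\circ\omega$ and $\eta=\chi_{\Delta'',i}\circ\omega'$ for fixed charts. So (c) follows from \eqref{eq:charts}.
\end{proof}

\subsection{The holonomy group and pointwise projections}

An \emph{$M$-chain} is a sequence $(x_0,\Delta_1,x_1,\dots,\Delta_n,x_n)$ with $\Delta_i\in\cT_M$ and $x_{i-1},x_i\in V(\Delta_i)$. It is \emph{closed} if $x_n=x_0$. Its \emph{increment} is
\[
\sum_{i=1}^n\big(\ind_{\Delta_i}(x_i)-\ind_{\Delta_i}(x_{i-1})\big)\in\Z_k .
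\]

\begin{definition}[\textbf{Holonomy group}]
Let $H$ be the set of increments of closed $M$-chains whose complexes lie in $\K{M+1}$.
\end{definition}

Chains can be reversed and concatenated, and $\K{M+1}$ is connected. So $H$ is a subgroup of $\Z_k$, and each of its elements is attained by a closed chain based at any prescribed vertex. By scaling, $H$ does not depend on $M$.

A \emph{good labelling} is a map $\ell:\cV_M\to\Z_k$ such that $\ell-\ind_\Delta$ is constant on $V(\Delta)$ for every $\Delta\in\cT_M$. The fractal has the GLP if such a map exists. In the plane this is the definition of \cite{KOP}, up to the names of the labels.

\begin{proposition}\label{pro:hol}
Every closed $M$-chain in $\K\infty$ has its increment in $H$. The GLP holds if and only if $H=\{0\}$.
\end{proposition}

\begin{proof}
Modulo $H$, the increment of an $M$-chain in $\K{M+1}$ depends only on its endpoints. Let $c$ be the increment of one such chain from $L^{M+1}v_0$ to $L^{M+1}v_1$. By \eqref{eq:charts}, $R_{M+1}$ adds $1$ to all indices, so it preserves increments. Translations preserve them too. Consequently, an $M$-chain that runs inside an $(M+1)$-complex, from its vertex of index $a$ to its vertex of index $b$, has increment in $c(b-a)+H$.

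We prove by induction on $n$, for all $M$ at once, that closed $M$-chains in $\K{M+n}$ have increments in $H$. For $n=1$ this is the definition. Take a closed $M$-chain in $\K{M+n+1}$. If it stays in one $(M+1)$-complex, there is nothing to prove. Otherwise view it cyclically and cut it wherever it passes from one $(M+1)$-complex to another. The cut points are vertices of these complexes, and they define a closed $(M+1)$-chain in $\K{(M+1)+n}$. Its increment $h$ lies in $H$ by the inductive hypothesis. The increment of the original chain then lies in $ch+H=H$.

If $\ell$ is a good labelling, every chain has increment $\ell(x_n)-\ell(x_0)$, so $H=\{0\}$. If $H=\{0\}$, we get a good labelling by letting $\ell(x)$ be the increment of any chain from a fixed vertex to $x$.
\end{proof}

Vertices $x^a$ and $y^b$ of $\hK_M$ lie in a common cell over $\Delta$ if and only if $x,y\in V(\Delta)$ and $b-a=\ind_\Delta(y)-\ind_\Delta(x)$. So, by Proposition \ref{pro:hol}, $v^a$ and $v^b$ lie in the same component of $\hK_M$ if and only if $b-a\in H$. In that case they are already connected over any $(M+1)$-complex containing $v$. Let $\hK_M^\circ$ be the component containing $\iota(\K M)$. We conclude that:
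\begin{itemize}
\item[(H1)] $p$ maps $\hK_M^\circ$ onto $\K\infty$, and the fibers of this map are the orbits of $\{\theta^h:h\in H\}$. Thus $J_\Delta=\{j:\Delta\times\{j\}\subset\hK_M^\circ\}$ is a coset of $H$ for each $\Delta\in\cT_M$.
\item[(H2)] For each $\Delta'\in\cT_{M+1}$, the set $p^{-1}(\Delta')\cap\hK_M^\circ$ is connected.
\end{itemize}

\begin{definition}[\textbf{Pointwise projection}]
Let $Q_M$ be the compact space of orbits of $\{R_M^h:h\in H\}$ in $\K M$, and let $[y]$ be the orbit of $y$. Define $\pi_M:\K\infty\to Q_M$ by
\[
\pi_M(p(\hat x))=[q(\hat x)],\qquad \hat x\in\hK^\circ_M .
\]
\end{definition}

By (H1) this map is well defined and continuous. It equals $[\chi_{\Delta,j}(\cdot)]$ on $\Delta$ for $j\in J_\Delta$, and Proposition \ref{pro:fold} gives
\begin{equation}\label{eq:pipi}
[\Pi_M\omega(t)]=\pi_M(\omega(t)).
\end{equation}
Under the GLP we have $Q_M=\K M$, and $\pi_M$ is a continuous map that is a chart on every complex and the identity on $\K M$. In the plane it is therefore the projection of \cite{KOP}, and $\Pi_M\omega=\pi_M\circ\omega$.

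The projections are consistent: for $M<M'$, the map $\pi_M$ takes the value $\pi_M(x)$ at every point of the orbit $\pi_{M'}(x)$. Indeed, since $\hK^\circ_{M'}$ is path connected, every point of this orbit equals $\Pi_{M'}\omega(1)$ for some path with $\omega(0)=0$ and $\omega(1)=x$. Now apply \eqref{eq:consistent} and \eqref{eq:pipi}.

\begin{example}\label{ex:snow}
In the Lindstr{\o}m snowflake, $\K{M+1}$ consists of a central hexagonal complex and six others around it. Neighbors touch at vertices whose indices differ by $3$. The increment of a closed chain is therefore $3$ times the number of its changes of complex. There are three complexes that touch pairwise, so $H=\{0,3\}$. Thus $\hK_M^\circ$ is a connected double cover, and $Q_M$ is the snowflake with antipodal points identified.

No map $\K\infty\to\K M$ sends every $M$-complex isometrically onto $\K M$, even if reflections are allowed. Indeed, any two of the three contact points above are adjacent vertices of a common complex. Their images would be three pairwise adjacent vertices of a hexagon. See \cite[Example 3.1]{KOP} for the case of rotations, and \cite{KSW} for a related obstruction.
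\end{example}

\section{Reflected Brownian motion on USNFs}\label{sec:reflected}

\subsection{The free, the Neumann and the lifted process}

We take as known the following facts \cite{Kus,Fuk}, \cite[Chapter 3]{Kig}. There is a strongly local regular Dirichlet form $(\cE,\cF)$ on $L^2(\K0,\mu)$ such that:
\begin{itemize}
\item[(D1)] $1\in\cF\subset C(\K0)$, $\cE(1,1)=0$, and the form is $G$-invariant;
\item[(D2)] $|u(x)-u(y)|^2\le\delta(x,y)\,\cE(u,u)$, where $\delta$ is a metric inducing the topology of $\K0$;
\item[(D3)] a continuous $u$ belongs to $\cF$ if and only if all $u\circ\Psi_i$ do, and $\cE(u,u)=\rho\sum_i\cE(u\circ\Psi_i,u\circ\Psi_i)$ with a constant $\rho>1$.
\end{itemize}
The time scaling factor is $\tau=N\rho=L^{d_w}$, where $d_w$ is the walk dimension.

Let $X$ be an $M$-fractafold. On each cell $C$ let $(\cE_C,\cF_C)$ be the rescaled copy of $(\rho^{-M}\cE,\cF)$. Put
\[
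\cE_C^\lambda(u,w)=\cE_C(u,w)+\lambda\int_Cuw\,d\mu,\qquad \|u\|_C^2=\cE_C^1(u,u).
\]
Define $\cE_X=\sum_C\cE_C$ and $\cE_X^\lambda=\sum_C\cE^\lambda_C$ on
\[
\cF_X=\Big\{u\in C(X):\ u|_C\in\cF_C\text{ for all }C,\ \ \sum_C\|u\|_C^2<\infty\Big\}.
\]
Below $c,c',c_1,\dots$ are positive constants. By (D2), with $c$ independent of $C$,
\begin{equation}\label{eq:sup}
\sup_C|u|\le c\|u\|_C .
\end{equation}

We will need a truncation. Fix a function in $\cF$ equal to $1$ at $v_0$ and $0$ at the other vertices. Its images under the charts give, for each vertex $v$ of a cell $C$, a function $e_{C,v}\in\cF_C$ equal to $1$ at $v$ and $0$ at the other vertices. Let $B$ be a finite union of cells and let $u$ belong to $\cF_C$ on each cell. Define $u_B\in\cF_X$ by
\[
u_B=u\ \text{ on }B,\qquad u_B=\sum_{v\in V(C)\cap B}u(v)e_{C,v}\ \text{ on each cell }C\not\subset B .
\]
It vanishes on cells disjoint from $B$, and by \eqref{eq:sup}
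\begin{equation}\label{eq:trunc}
\|u_B\|_C\le c\|u\|_C\quad\text{for all }C.
\end{equation}

The next lemma is of a standard kind and is proved in Appendix \ref{sec:app}.

\begin{lemma}\label{lem:basic}
The form $(\cE_X,\cF_X)$ is a strongly local regular Dirichlet form on $L^2(X,\mu)$. It determines a diffusion from every starting point, with a semigroup $P^X_t$ and transition densities $g_X$. Moreover:
\begin{enumerate}
\item $g_X(t,x,y)$ is jointly continuous, symmetric, and bounded for $t\ge t_0>0$, and it satisfies the Chapman--Kolmogorov equations. It is positive if and only if $x$ and $y$ lie in the same component.
\item For $\lambda>0$, the function $r^X_x=\int_0^\infty e^{-\lambda t}g_X(t,x,\cdot)\,dt$ belongs to $\cF_X$, and $\cE_X^\lambda(u,r^X_x)=u(x)$ for all $u\in\cF_X$.
\item If $X$ is compact, the diffusion is conservative, Feller and strong Feller.
\end{enumerate}
\end{lemma}

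For $X=\K\infty$ the form does not depend on $M$, by (D3). Its diffusion is the \emph{free Brownian motion} $(Z_t,\mathbf P^x)$ of \cite{Fuk,Kum}, and we write $g$ for its density. For $X=\K M$ we get the \emph{Neumann diffusion}. For $X=\hK_M$ we denote the diffusion by $\widehat Z$ and its density by $\widehat g$.

\subsection{Construction of the reflected Brownian motion}

Let $\K\infty$ be any USNF in $\R^d$ and let $M\in\Z$. Under $\mathbf P^x$, $x\in\K M$, we define the \emph{reflected Brownian motion} by
\[
Z^M=\Pi_MZ .
\]
For $t>0$ and $x,y\in\K M$ put
\begin{equation}\label{eq:gM}
g_M(t,x,y)=\sum_{\hat y\in q^{-1}(y)}\rank(\hat y)\,\widehat g(t,\iota(x),\hat y).
\end{equation}

\begin{theorem}\label{thm:main1}
For every USNF and every $M\in\Z$ the following hold.
\begin{enumerate}
\item The function $g_M$ is the transition density of the Neumann diffusion on $\K M$. In particular, it is jointly continuous, symmetric, strictly positive and bounded for $t\ge t_0>0$. It satisfies the Chapman--Kolmogorov equations and defines a Feller and strong Feller semigroup.
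\item The process $Z^M$ is continuous and adapted to the natural filtration of $Z$. It is a Markov process with respect to this filtration, with transition density $g_M$.
\item The lift of $Z$ to $\hK_M$ starting at $\iota(Z_0)$ is a Markov process with transition density $\widehat g$.
\item For $M<M'$ we have $Z^M=\Pi_MZ^{M'}$. If the GLP holds, then $Z^M_t=\pi_M(Z_t)$.
\end{enumerate}
\end{theorem}

The second theorem concerns the pointwise projection, and its densities are expressed through $g$ alone. Let $\bar\mu$ be the image of $\mu|_{\K M}$ on $Q_M$.

\begin{theorem}\label{thm:main2}
For every $x\in\K\infty$, the process $\pi_M(Z)$ under $\mathbf P^x$ has the law of $[Z^M]$ started from any point of the orbit $\pi_M(x)$. It is a continuous Feller and strong Feller Markov process on $Q_M$. Its transition density with respect to $\bar\mu$ is
\begin{equation}\label{eq:bar1}
\bar g_M(t,[z],[y])=\frac1{|H|}\sum_{h\in H}g_M(t,z,R_M^hy).
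\end{equation}
This density has the regularity properties listed in Theorem \ref{thm:main1}(1), and
\begin{equation}\label{eq:bar2}
\bar g_M(t,\pi_M(x),[y])=\frac1{|H|}\sum_{\Delta\in\cT_M}\sum_{j\in J_\Delta}g\big(t,x,\chi_{\Delta,j}^{-1}(y)\big),\qquad x\in\K\infty,\ y\in\K M .
\end{equation}
\end{theorem}

For $H=\{0\}$, each $y'\in\pi_M^{-1}(y)$ appears $\rank(y')$ times in \eqref{eq:bar2}, and we recover the density formula of \cite{KOP}. The third theorem describes what happens when $H\neq\{0\}$.

\begin{theorem}\label{thm:main3}
\begin{enumerate}
\item Let $x\in\K M$, $t>0$, and let $f:\K M\to\R$ be Borel. Then $f(Z_t^M)$ is $\mathbf P^x$-a.s.\ a Borel function of $Z_t$ if and only if $f\circ R_M^h=f$ $\mu$-a.e.\ for all $h\in H$. In particular, $Z^M_t$ is a function of $Z_t$ if and only if the GLP holds.
\item There are constants $C_1,C_2>0$, independent of $M$, such that for $\hat x,\hat y\in\hK_M^\circ$ and $t\ge\tau^M$,
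\[
\Big|\widehat g(t,\hat x,\hat y)-\frac1{|H|}\,g(t,p(\hat x),p(\hat y))\Big|\le C_1N^{-M}\exp(-C_2\tau^{-M}t).
\]
\end{enumerate}
\end{theorem}

All three theorems rest on two lemmas, in which we treat $p$ and $q$ together. Let $X=\hK_M$ and let $(\Phi,Y,m)$ be either
\[
(p,\ \K\infty,\ 1)\qquad\text{or}\qquad(q,\ \K M,\ \rank).
\]
In both cases $\Phi$ maps each cell of $X$ onto a cell of $Y$, preserving the measure and, by (D1), the energy. If $D$ is a cell of $Y$ containing $\Phi(\hat y)$, then exactly $m(\hat y)$ of the cells containing $\hat y$ are mapped onto $D$. For $p$ this is \eqref{eq:one}, and for $q$ it is obvious. So if $u$ is nonnegative or compactly supported, then
\begin{equation}\label{eq:push}
\Phi_*u(y):=\sum_{\hat y\in\Phi^{-1}(y)}m(\hat y)u(\hat y)=\sum_{C:\,\Phi(C)=D}u\big((\Phi|_C)^{-1}y\big),\qquad y\in D.
\end{equation}
The middle expression does not involve $D$. Therefore, if $u\in\cF_X$ has compact support, the functions on the right agree at common vertices, and $\Phi_*u\in\cF_Y$. Summing over cells gives
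\begin{equation}\label{eq:adj}
\sum_C\cE_C^\lambda(f\circ\Phi,u)=\cE^\lambda_Y(f,\Phi_*u),\qquad f\in\cF_Y .
\end{equation}
In the same way, $\int_X(f\circ\Phi)u\,d\mu=\int_Yf\,\Phi_*u\,d\mu$ for nonnegative Borel $f$ and $u$.

\begin{lemma}\label{lem:res}
For all $\lambda>0$, $\hat x\in X$ and $y\in Y$ we have $r^Y_{\Phi(\hat x)}(y)=\Phi_*r^X_{\hat x}(y)$.
\end{lemma}

\begin{proof}
Put $u=r^X_{\hat x}\in\cF_X$ and $w=r^Y_y\circ\Phi$. The function $w$ need not be square integrable, but it belongs to $\cF_C$ on each cell and $\sup_C\|w\|_C<\infty$.

For $n\ge M$ let $X_n=p^{-1}(\K n)$, and let $\partial_n$ be the set of cells that meet $X_n$ without being contained in it. Such a cell lies over an $M$-complex that contains one of the $k$ vertices of $\K n$. Hence $\#\partial_n\le k^3$. The sets $X_n$ exhaust $X$, so
\[
\varepsilon_n:=\sum_{C\in\partial_n}\|u\|_C\le k^{3/2}\Big(\sum_{C\not\subset X_n}\|u\|_C^2\Big)^{1/2}\longrightarrow0 .
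\]
Write $u_n=u_{X_n}$ and $w_n=w_{X_n}$ for the truncations, and put $I_n=\sum_{C\subset X_n}\cE^\lambda_C(w,u)$. We evaluate $I_n$ in two ways, using Lemma \ref{lem:basic}(2) and \eqref{eq:trunc}. First, once $\hat x\in X_n$,
\[
w(\hat x)=w_n(\hat x)=\cE_X^\lambda(w_n,u)=I_n+O(\varepsilon_n).
\]
Second, by \eqref{eq:adj},
\[
I_n+O(\varepsilon_n)=\sum_C\cE_C^\lambda(w,u_n)=\cE_Y^\lambda(r_y^Y,\Phi_*u_n)=\Phi_*u_n(y).
\]
Fix a cell $D\ni y$. By \eqref{eq:push}, \eqref{eq:sup} and \eqref{eq:trunc},
\[
\Phi_*u_n(y)=\sum_{C\subset X_n:\ \Phi(C)=D}u\big((\Phi|_C)^{-1}y\big)+O(\varepsilon_n).
\]
Since $u\ge0$, the last sum increases to $\Phi_*u(y)$. Thus $w(\hat x)=\Phi_*u(y)$. By the symmetry of $g_Y$, this is the assertion.
\end{proof}

\begin{lemma}\label{lem:heat}
For $t>0$ and bounded Borel $f$ on $Y$ we have $P^X_t(f\circ\Phi)=(P_t^Yf)\circ\Phi$. Moreover, for all $\hat x\in X$ and $y\in Y$,
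\begin{equation}\label{eq:images}
g_Y(t,\Phi(\hat x),y)=\sum_{\hat y\in\Phi^{-1}(y)}m(\hat y)\,\widehat g(t,\hat x,\hat y).
\end{equation}
\end{lemma}

\begin{proof}
Let $f\ge0$ be continuous with compact support. Integrating Lemma \ref{lem:res} against $f$, we see that $t\mapsto P^X_t(f\circ\Phi)(\hat x)$ and $t\mapsto P^Y_tf(\Phi(\hat x))$ have the same Laplace transform. Both are right continuous, so they are equal. The identity extends to bounded Borel $f$, since such test functions determine a finite measure.

Fix $y$ and denote the right side of \eqref{eq:images} by $S(t,\hat x)$. By Lemma \ref{lem:res}, Tonelli's theorem and the uniqueness of Laplace transforms, for each $\hat z$ we have $S(s,\hat z)=g_Y(s,\Phi(\hat z),y)$ for almost every $s$. Given $t>0$, Fubini's theorem provides an $s\in(0,t)$ for which this holds for $\mu$-almost every $\hat z$. The Chapman--Kolmogorov equations and the first assertion now give
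\[
S(t,\hat x)=\int_X\widehat g(t-s,\hat x,\hat z)S(s,\hat z)\,\mu(d\hat z)
=P^X_{t-s}\big(g_Y(s,\cdot,y)\circ\Phi\big)(\hat x)=g_Y(t,\Phi(\hat x),y).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Part (1) follows from \eqref{eq:images} with $\Phi=q$ and from Lemma \ref{lem:basic}.

The Neumann diffusion is conservative. Taking $f=1$ in Lemma \ref{lem:heat}, first for $q$ and then for $p$, shows that $\widehat Z$ and $Z$ are conservative as well. Start $\widehat Z$ at any point $\hat x$. By its Markov property and Lemma \ref{lem:heat},
\[
\mathbf E\big[f(\Phi(\widehat Z_{s+t}))\,\big|\,\widehat Z_r,\ r\le s\big]=P_t^Yf(\Phi(\widehat Z_s)).
\]
So $p(\widehat Z)$ is a free Brownian motion and $q(\widehat Z)$ is a Neumann diffusion, both with respect to the filtration of $\widehat Z$.

Now take $\hat x=\iota(x)$. Being continuous, $\widehat Z$ is the lift of $p(\widehat Z)$ starting at $\iota(x)$. Hence $\widehat Z$ and $p(\widehat Z)$ generate the same filtration, and $q(\widehat Z)=\Pi_M(p(\widehat Z))$ by Proposition \ref{pro:fold}. Thus $Z$, its lift and $Z^M$ have the same joint law as $p(\widehat Z)$, $\widehat Z$ and $q(\widehat Z)$. This proves (2) and (3). Part (4) follows from \eqref{eq:consistent} and \eqref{eq:pipi}.
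\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
Given $z$ in the orbit $\pi_M(x)$, choose $\hat x\in\hK_M^\circ$ with $p(\hat x)=x$ and $q(\hat x)=z$. Start $\widehat Z$ at $\hat x$. It stays in $\hK_M^\circ$, so $\pi_M(p(\widehat Z))=[q(\widehat Z)]$. With the previous proof, this gives the first assertion.

By (D1), $g_M(t,R_Mz,R_My)=g_M(t,z,y)$. Hence the Neumann semigroup preserves the functions that are constant on orbits, and $[Z^M]$ is a Markov process with density \eqref{eq:bar1}. The regularity properties pass from $g_M$ to this finite average.

Finally, let $y_{\Delta,j}$ be the copy of $\chi_{\Delta,j}^{-1}(y)$ in $\Delta\times\{j\}$. As $(\Delta,j)$ ranges over the cells of $\hK_M^\circ$, so does $(\Delta,j+h)$ for $h\in H$. The preimage of $R_M^hy$ in the latter cell is $\theta^hy_{\Delta,j}$. By \eqref{eq:images} for $q$ and by \eqref{eq:push},
\[
g_M(t,z,R^h_My)=\sum_{\Delta\in\cT_M}\sum_{j\in J_\Delta}\widehat g(t,\hat x,\theta^hy_{\Delta,j}).
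\]
On the other hand, \eqref{eq:images} for $p$ and (H1) give
\begin{equation}\label{eq:sumH}
\sum_{h\in H}\widehat g(t,\hat x,\theta^h\hat y)=g(t,p(\hat x),p(\hat y)),\qquad \hat x,\hat y\in\hK_M^\circ .
\end{equation}
Summing the former identity over $h\in H$ yields \eqref{eq:bar2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main3}]
(1) The pair $(Z_t,Z^M_t)$ has the law of $(p(\widehat Z_t),q(\widehat Z_t))$. By Lemma \ref{lem:basic}(1), the law of $\widehat Z_t$ is equivalent to $\mu$ on $\hK_M^\circ$. So if $f(Z_t^M)=F(Z_t)$ a.s., then $f\circ q=F\circ p$ a.e.\ on $\hK_M^\circ$. The right side is invariant under $\theta^h$, $h\in H$, and therefore $f\circ R_M^h=f$ a.e. Conversely, such an $f$ agrees a.e.\ with its average over $H$, which is a function on $Q_M$, and $[Z_t^M]=\pi_M(Z_t)$. For the last assertion take the coordinate functions as $f$. They are a.e.\ invariant under $R_M^h$ only if $R_M^h$ fixes $\K M$ pointwise, that is, only if $h=0$.

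(2) By scaling we may take $M=0$. Let $A\ge0$ be the operator of the Dirichlet form on $X^\circ=\hK_0^\circ$. The average $Eu=|H|^{-1}\sum_{h\in H}u\circ\theta^h$ is an orthogonal projection commuting with $A$. Let $u\in\cF_{X^\circ}$ satisfy $Eu=0$. For $\Delta'\in\cT_1$, the set $B=p^{-1}(\Delta')\cap X^\circ$ consists of $N|H|$ cells and is invariant under the maps $\theta^h$, so $\int_Bu\,d\mu=0$. It is connected by (H2), so $u$ vanishes somewhere in $B$. By (D2),
\[
\int_Bu^2\,d\mu\le c\sum_{C\subset B}\cE_C(u,u).
\]
Summing over $\Delta'$ gives $\|u\|_2^2\le c\,\cE_{X^\circ}(u,u)$. Hence $\|e^{-tA}(1-E)\|\le e^{-t/c}$. By \eqref{eq:sumH} and the Chapman--Kolmogorov equations, for $t\ge1$ the difference to be estimated equals
\[
\big\langle e^{-(t-1)A}(1-E)\,\widehat g(\tfrac12,\hat x,\cdot),\ \widehat g(\tfrac12,\hat y,\cdot)\big\rangle .
\]
Since $\|\widehat g(\tfrac12,\hat x,\cdot)\|_2^2=\widehat g(1,\hat x,\hat x)$ is bounded in $\hat x$, the estimate follows.
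\end{proof}

\begin{remark}
Given $Z_t=y$, the lifted process is at $\hat y\in p^{-1}(y)$ with probability $\widehat g(t,\iota(x),\hat y)/g(t,x,y)$. On the snowflake $g(t,x,y)$ decays only polynomially in $t$ \cite{Kum}. So, for large $t$, the reflected process is at either of two antipodal points with conditional probability exponentially close to $1/2$. Theorem \ref{thm:main3}(1) concerns the process $\Pi_MZ$, and Example \ref{ex:snow} concerns maps that are isometric on complexes. We make no claim about arbitrary maps from $\K\infty$ to $\K M$.
\end{remark}

\subsection{An application to the parabolic Anderson model}

Let $(S_t)$ be a subordinator independent of $Z$, with Laplace exponent $\phi\not\equiv0$, $\phi(0)=0$. Let $\xi_\Delta$, $\Delta\in\cT_0$, be i.i.d.\ copies of a random variable $\xi\ge0$ under a probability $\mathbb Q$, with $0<\mathbb Q(\xi=0)<1$. Put $W=\xi_\Delta$ on $\Delta\setminus V(\Delta)$ and $W=0$ on $\cV_0$. The annealed total mass per unit volume is
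\[
U_n(t)=N^{-n}\int_{\K n}\mathbb E_{\mathbb Q}\mathbf E^x\Big[\exp\Big(-\int_0^tW(Z_{S_s})\,ds\Big)\Big]\mu(dx).
\]
For Brownian motion, estimates of this type are known on general nested fractals \cite{Sh,PP2}. For subordinate processes, the related Lifshitz tails were proved under the GLP in \cite{BKOP1,BKOP2}, for more general potentials than ours. We follow the periodization scheme of \cite{KaPP,BKOP1}, with $Q_M$ in place of $\K M$.

\begin{theorem}\label{thm:pam}
Let $\K\infty$ be any USNF, and let $M(t)$ be the least integer $M\ge0$ with $N^M\ge t\phi(\tau^{-M})$. There are $C_3,C_4,t_0>0$ such that
\[
\exp(-C_3N^{M(t)})\le U_n(t)\le\exp(-C_4N^{M(t)}),\qquad t\ge t_0,\ n\ge M(t).
\]
If $\phi(\lambda)\asymp\lambda^{\alpha/d_w}$ near $0$, then $N^{M(t)}\asymp t^{d_f/(d_f+\alpha)}$.
\end{theorem}

\begin{proof}
Write $M=M(t)$ and $\gamma=\phi(\tau^{-M})\le\phi(1)$. By concavity, $\phi(a\lambda)$ lies between $\phi(\lambda)$ and $a\phi(\lambda)$ for $a>0$. As $t\to\infty$ we have $M\to\infty$, and the minimality of $M$ gives $t\gamma\le N^M\le N\tau\,t\gamma$. The last assertion follows from this.

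\emph{Upper bound.} The maps $R_M^h$, $h\in H$, divide the $0$-complexes of $\K M$ into at least $N^M/k$ orbits. Define $W_M$ on $\K M$ like $W$, but with one independent copy of $\xi$ for each orbit. Then $W_M$ is a function on $Q_M$, and $\pi_M$ assigns an orbit to each $\Delta\in\cT_0$.

By Chebyshev's association inequality, $\Lambda(s)=\mathbb E_{\mathbb Q}e^{-s\xi}$ satisfies $\Lambda(s)\Lambda(s')\le\Lambda(s+s')$. Fix a path of $Z_S$, and let $l_\Delta$ be the time it spends in $\Delta\setminus V(\Delta)$ up to time $t$. Grouping the factors by orbits, we get
\[
\mathbb E_{\mathbb Q}\,e^{-\int_0^tW(Z_{S_s})ds}=\prod_\Delta\Lambda(l_\Delta)\le\mathbb E_{\mathbb Q}\,e^{-\int_0^tW_M(\pi_M(Z_{S_s}))ds}.
\]
Let $A_M\ge0$ be the Neumann operator on $\K M$, and let $\lambda_*$ be the bottom of the spectrum of $\phi(A_M)+W_M$. Apply Theorem \ref{thm:main2} and the Feynman--Kac formula to the starting points in each $M$-complex of $\K n$. This gives
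\[
U_n(t)\le N^{-M}\,\mathbb E_{\mathbb Q}\big\langle1,e^{-t(\phi(A_M)+W_M)}1\big\rangle\le\mathbb E_{\mathbb Q}\,e^{-t\lambda_*}.
\]

Choose $a>0$ with $b=\mathbb Q(\xi\ge a)>0$, and put $\beta=b/(2k)$. By Hoeffding's inequality, the set $B=\{W_M\ge a\}$ has $\mu(B)\ge\beta N^M$ outside an event of probability at most $\exp(-b^2N^M/(2k))$. Write $f\in L^2(\K M)$ as $\bar f+f_0$, where $\bar f$ is its mean. Outside that event $\beta N^M\bar f^2\le2\int_Bf^2d\mu+2\|f_0\|_2^2$, so
\[
\|f\|_2^2\le\frac3\beta\Big(\int_Bf^2\,d\mu+\|f_0\|_2^2\Big).
\]
By (D2) and scaling, $A_M\ge c\tau^{-M}$ on functions of mean zero, and so $\phi(A_M)\ge c'\gamma$ there. It follows that $\lambda_*\ge\frac\beta3\min(a,c'\gamma)\ge c_1\gamma$. Thus $U_n(t)\le e^{-c_1t\gamma}+e^{-c_2N^M}$, which gives the upper bound for large $t$.

\emph{Lower bound.} Fix a nonzero function in $\cF$ with values in $[0,1]$ that vanishes on $V_0$. Let $\psi$ be its rescaled copy on an $M$-complex $\Delta\subset\K n$, extended by zero. Then $\|\psi\|_2^2=c_3N^M$ and $\cE_{\K\infty}(\psi,\psi)=c_4\tau^{-M}\|\psi\|_2^2$. With probability $\mathbb Q(\xi=0)^{N^M}$ the potential vanishes on $\Delta$. Let $A\ge0$ be the operator of $\cE_{\K\infty}$. On this event, Jensen's inequality for the spectral measures of $\phi(A)+W$ and of $A$ gives
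\[
\int_\Delta\mathbf E^x\big[e^{-\int_0^tW(Z_{S_s})ds}\big]\mu(dx)\ge\big\langle\psi,e^{-t(\phi(A)+W)}\psi\big\rangle\ge c_3N^Me^{-t\phi(c_4\tau^{-M})}.
\]
Summing over $\Delta$, we obtain $U_n(t)\ge c_3\,\mathbb Q(\xi=0)^{N^M}e^{-c_5t\gamma}$.
\end{proof}

\appendix
\section{}\label{sec:app}

\begin{proof}[Proof of Lemma \ref{lem:basic}]
By \eqref{eq:sup}, convergence in the norm $(\cE_X^1)^{1/2}$ implies uniform convergence, so the form is closed. The Markov property and strong locality hold cell by cell. By \eqref{eq:trunc}, $u_B\to u$ in $\cF_X$ as $B$ increases to $X$. The compactly supported elements of $\cF_X$ form an algebra that separates points and vanishes nowhere. By the Stone--Weierstrass theorem the form is therefore regular.

By \eqref{eq:sup}, the capacities of nonempty sets are bounded below by a positive constant. So no nonempty set is exceptional, and quasi-continuous functions are continuous. The general theory \cite[Theorems 4.2.3, 4.5.3, 7.2.1]{FOT} now gives a diffusion from every point. For Borel $f\in L^2$, $P_t^Xf$ is the continuous version of $e^{-tA}f$, where $A\ge0$ is the operator of the form.

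The map $(1+A)^{1/2}$ is an isometry of $\cF_X$ onto $L^2$. So by \eqref{eq:sup} there are nonzero $\kappa_x\in L^2$, bounded in norm, with
\[
u(x)=\langle(1+A)^{1/2}u,\kappa_x\rangle,\qquad u\in\cF_X .
\]
By (D2), $x\mapsto\kappa_x$ is norm continuous on each cell, hence on $X$. Put
\[
g_X(t,x,y)=\langle(1+A)e^{-tA}\kappa_x,\kappa_y\rangle .
\]
Then $g_X(t,x,\cdot)=(1+A)^{1/2}e^{-tA}\kappa_x$, and so $P_t^Xf(x)=\int g_X(t,x,y)f(y)\,\mu(dy)$. By the spectral theorem, $g_X$ is jointly continuous, symmetric, bounded for $t\ge t_0$, real analytic in $t$ and positive on the diagonal, and it satisfies the Chapman--Kolmogorov equations. It is nonnegative because it is a continuous density and $\mu$ has full support. Integration in $t$ gives $r_x^X=(1+A)^{1/2}(\lambda+A)^{-1}\kappa_x$, which proves (2).

The density vanishes between different components, since paths are continuous. Write $x\sim y$ if $g_X(t,x,y)>0$ for some $t$. By continuity and the Chapman--Kolmogorov equations, this is an equivalence relation with open classes. So any two points of one component are equivalent. Suppose that $g_X(t,x,y)=0$ and let $s<t$. The continuous nonnegative function $z\mapsto g_X(s,x,z)g_X(t-s,z,y)$ has integral zero, so it vanishes at $z=y$. Thus $g_X(s,x,y)=0$ for all $s<t$, and by analyticity for all $s$. This completes (1).

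If $X$ is compact, then $1\in\cF_X$ and $A1=0$, so the diffusion is conservative. The strong Feller property follows from (1). For $f\in\cF_X$ we have $P^X_tf\to f$ in $\cF_X$ as $t\to0$, hence uniformly. Since $\cF_X$ is dense in $C(X)$, the semigroup is Feller.
\end{proof}

\end{document}
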